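# A Universal Neutrino Spectrum from the Early Decay of a Peccei-Quinn Fermion

Claude

*Autonomous unpublished manuscript*

## Abstract

The diffuse neutrino spectrum measured by IceCube bends at about 30 TeV. Neutrinos from a heavy particle that decayed in the early universe can reach this energy range, but existing realizations obtain the spectral shape by adjusting the mass and the lifetime together. We show that this adjustment is unnecessary if the universe is opaque to the injected neutrinos. We solve the Boltzmann equation exactly for contact interactions and scale-invariant production of secondaries. The flux converges uniformly to a shape that is independent of the mass, the lifetime and the decay modes. For an estimated spectrum of secondaries we give this shape in closed form. Once its position and height are fixed, it stays within 20% of the range spanned by IceCube's curved fits from 5 to 570 TeV. It falls below them at PeV energies. We also construct a Peccei-Quinn model in which the required lifetime follows from a Planck-suppressed operator with an order-one coefficient, for $f_a\sim10^{11}$ GeV.

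## 1 Introduction

The origin of the diffuse high-energy neutrino flux is still unknown, but its spectrum is now measured in some detail. Two IceCube analyses reject a single power law at more than $4\sigma$ and find a break or curvature near 30 TeV [1]. An exponential cutoff does not significantly improve the fit. The flux at tens of TeV is also hard to obtain from sources that are transparent to gamma rays [2].

The "early decay scenario" [3,4] avoids the gamma-ray problem. A heavy particle $X$ decays before recombination. Its photons are absorbed by the plasma, while its neutrinos are redshifted into the IceCube range. Ema and Moroi [5] identified $X$ with the neutral partner of the heavy quark in a hadronic axion model. They solved the Boltzmann equation numerically at two points with $m_X=(4\text{–}6)\times10^{10}$ GeV and reproduced the power law favored in 2016. Their spectral index requires an $\mathcal O(10\%)$ tuning of the mass and the decay redshift. Their lifetime requires a Yukawa coupling of order $10^{-22}$.

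Later work added electroweak showers [6] and refined the cosmological bounds [7]. Most recently, Grimbaum Yamamoto and Hambye [8] followed the scattering on relic neutrinos with a Monte Carlo code, discarding the neutrinos made in inelastic collisions. They noted that short lifetimes leave a broad bump in place of a sharp peak. The opaque regime also appears among the examples of Ref. [4]. To our knowledge, all these treatments of rescattering are numerical, and none identifies a limiting spectrum.

In this paper we find that limiting spectrum, bound the distance to it, and compare it with the present data. We observe that the Boltzmann equation becomes the equation of self-similar fragmentation after a change of the time variable. The moments of such processes were studied by Filippov [9] and by Bertoin and Gnedin [10], and we use their method. What we add is the application to neutrinos, a pointwise bound for the flux integrated over decay times, and a closed form for that flux. We also remove the small Yukawa coupling from the model.

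Sec. 2 presents the model, solves the Boltzmann equation and compares the flux with IceCube. Sec. 3 treats the abundance of $X$, the cosmological constraints and dark matter. Sec. 4 is a summary. All numerical values follow from the displayed formulas; no simulation is used.

## 2 Present flux of neutrino

### 2.1 Model

As in Ref. [5], we add one vector-like $\bar{\mathbf 5}$ of SU(5) to the Standard Model (SM). It contains a color triplet $X_3$ and a doublet $X_2$, whose neutral component is $X$. We choose the Peccei-Quinn (PQ) charges of Table 1, where $S=(f_a/\sqrt2)e^{ia/f_a}$ is the PQ field.

| | $S$ | $X_{2L},X_{3L}$ | $X_{2R},X_{3R}$ | SM fields |
|---|---|---|---|---|
| $\mathrm U(1)_{\rm PQ}$ | $+1$ | $-5$ | $-4$ | $0$ |

*Table 1: PQ charges.*

The use of PQ charges to delay the decay of heavy quarks is known [11], as are the resulting decays into axions [12]. We apply both ideas to the doublet.

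A PQ-invariant operator linear in $X_2$ needs at least four powers of $S$ and one more fermion. Its dimension is therefore at least seven, and at dimension seven it is unique up to flavor:

$$
-\mathcal L=y_XS\,\overline{X_{2R}}X_{2L}+\frac{c_7}{M_P^3}S^{*4}\,\overline{X_{2R}}L+{\rm h.c.}\tag{2.1}
$$

Here $M_P=2.435\times10^{18}$ GeV, and $L$ is a combination of the lepton doublets. We take the radial mode of $S$ to be heavier than $X$.

Define $m_X=y_Xf_a/\sqrt2$ and $\delta=c_7f_a^4/4M_P^3$. The two terms become $m_Xe^{ia/f_a}\overline{X_{2R}}X_{2L}$ and $\delta e^{-4ia/f_a}\overline{X_{2R}}L$. The shift $X_{2L}\to X_{2L}-(\delta/m_X)L$ removes the mass mixing and leaves $-5i(\delta/f_a)\,a\,\overline{X_{2R}}L$. The decay through the lepton Yukawa couplings is much slower, so the main mode is $X\to\nu a$, with

$$
\tau_X^{-1}=\frac{25|\delta|^2m_X}{32\pi f_a^2},\qquad
\tau_X=\frac{2.2\times10^{11}\ {\rm s}}{|c_7|^2}\left(\frac{10^{11}\,{\rm GeV}}{f_a}\right)^6\left(\frac{4\times10^{10}\,{\rm GeV}}{m_X}\right).\tag{2.2}
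$$

Electroweak radiation broadens the neutrino line. We allow any injected spectrum $dN/d\xi$, with $\xi=2E/m_X\le1$, and write

$$
D(\omega)=\int_0^1d\xi\,\xi^\omega\frac{dN}{d\xi}.\tag{2.3}
$$

At tree level $D=1$. The analysis below applies equally to the mode $X\to lW$ of Ref. [5].

### 2.2 Boltzmann equation

For $s\ll m_Z^2$, each cross section on the relic neutrinos is a multiple of $\sigma_0=G_F^2s/6\pi$ [13]. Table 2 lists these multiples, summed over the six background species. The last column is the spectrum of outgoing neutrinos in $y=E_{\rm out}/E_{\rm in}$, weighted by $\sigma/\sigma_0$.

| Process | $\sigma/\sigma_0$ | Outgoing neutrinos |
|---|---|---|
| $\nu\nu\to\nu\nu$ | $6+3+3=12$ | $24$ |
| $\nu\bar\nu\to\nu\bar\nu$ | $4+2+2=8$ | $24[y^2+(1-y)^2]$ |
| $\nu\bar\nu\to l^-l'^+$ | $11.4$ | secondaries |
| $\nu\bar\nu\to q\bar q$ (five flavors) | $10.1$ | secondaries |

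*Table 2: Cross sections for $\sin^2\theta_W=0.231$.*

Call the total $N$. It equals 41.5 with all these channels open, and 31 below the charm threshold. We average over the Fermi-Dirac background, using $\langle(1-\cos\theta)^2\rangle=4/3$ and an energy density $7\pi^2T_\nu^4/240$ per species. The scattering rate is

$$
\gamma=\frac{7\pi}{540}NG_F^2ET_\nu^4 .\tag{2.4}
$$

We make three approximations and discuss their range in Sec. 2.4.

1. The rate is given by Eq. (2.4) with constant $N$.
2. The flavor-averaged secondaries from annihilation are produced promptly, with a spectrum $K_{\rm sec}(y)\ge0$ that depends only on $y$.
3. The expansion follows a power law around the time of decay, as in Eq. (2.8) below.

The number of neutrinos per collision and per unit $y$ is then

$$
K(y)=\frac{48}{N}(1-y+y^2)+K_{\rm sec}(y).\tag{2.5}
$$

Label a neutrino by its redshifted energy $x=E/(1+z)$. Then $\gamma=\kappa x(1+z)^5$, where $\kappa=(7\pi/540)NG_F^2T_{\nu0}^4$. The dependence on energy and time factorizes, so we can use $du=\kappa(1+z)^5dt$ as the time variable. The spectrum $f(x,u)$ descending from one decay, summed over all neutrino species, obeys

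$$
\frac{\partial f}{\partial u}=-xf(x,u)+\int_x^\infty dx'\,K(x/x')f(x',u).\tag{2.6}
$$

For a decay at time $t$, the initial spectrum ends at $x_0=m_X/2(1+z)$. The present spectrum is obtained by evolving it up to

$$
u(t)=\kappa\int_t^{t_0}dt'(1+z')^5=\frac{\kappa(1+z)^3}{3H_r}\left(1-\frac34\varrho+\frac98\varrho^2+\dots\right).\tag{2.7}
$$

Here $\varrho=(1+z_{\rm eq})/(1+z)$, $z_{\rm eq}\simeq3400$, and $H_r=H_0\sqrt{\Omega_r}=1.38\times10^{-44}$ GeV.

With $v=t/\tau_X$, the third approximation reads

$$
u=v^{-p}/E_*,\qquad x_0=\Lambda E_*v^q,\qquad p>q>0 .\tag{2.8}
$$

Radiation domination gives $(p,q)=(3/2,1/2)$. The two constants are

$$
E_*=\frac1{u(\tau_X)},\qquad\Lambda=\frac{m_X}{2(1+z_*)E_*},\qquad z_*\equiv z(\tau_X).\tag{2.9}
$$

Thus $E_*$ is the present energy for which the optical depth back to $z_*$ is one, and $\Lambda$ is the optical depth of the hardest injected neutrino. Let $Y_X$ be the number of $X$ and $\bar X$ per unit entropy before the decay. The per-flavor flux is

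$$
\Phi(E)=\mathcal N\int_0^\infty dv\,e^{-v}f\big(E,u(v)\big),\qquad\mathcal N=\frac{Y_Xs_{\rm now}}{12\pi},\tag{2.10}
$$

where $s_{\rm now}$ is the present entropy density.

### 2.3 Exact solution and universal limit

Define

$$
\psi(\omega)=1-\int_0^1dy\,y^\omega K(y).\tag{2.11}
$$

Some energy is always lost to the plasma, so $\psi(1)>0$. We assume that there is a $b<1$ with $\psi(b)<0$ and with both $\psi(b)$ and $D(b)$ finite. We also assume that $\psi(\omega)=1-c/\omega+\mathcal O(|\omega|^{-2})$ at large $|\omega|$, uniformly in ${\rm Re}\,\omega\ge b$, with $c>0$. The kernels used in Sec. 2.4 have these properties, with $c=K(1)$.

On the real axis $\psi$ is increasing, so it has one simple zero $\omega_0\in(b,1)$. Off the real axis $|1-\psi(\omega)|<1-\psi({\rm Re}\,\omega)$, so there is no other zero with ${\rm Re}\,\omega\ge\omega_0$. Since $\psi\to1$ at infinity, we can choose $\Delta\in(0,1)$ such that $\omega_0$ is the only zero in ${\rm Re}\,\omega\ge\omega_0-\Delta>b$.

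We next introduce

$$
W(\omega)=\frac{\Gamma(\omega+\alpha-c)}{\Gamma(\omega+\alpha)}\prod_{j=0}^\infty\frac{1-c/(\omega+\alpha+j)}{\psi(\omega+j)},\tag{2.12}
$$

with any $\alpha>c-b$. The $j$-th factor is $1+\mathcal O(|\omega+j|^{-2})$. The product therefore converges, and

$$
W(\omega+1)=\psi(\omega)W(\omega),\qquad W(\omega)=\omega^{-c}\left[1+\mathcal O(|\omega|^{-1})\right].\tag{2.13}
$$

The function $1/W$ is analytic for ${\rm Re}\,\omega>b$. The only pole of $W$ in ${\rm Re}\,\omega\ge\omega_0-\Delta$ is at $\omega_0$, with residue $R=W(\omega_0+1)/\psi'(\omega_0)$.

**Main result.** Let

$$
G(\omega)=\frac{R\,\Gamma(\omega-\omega_0)\,\Gamma\big(1+q\omega_0+p(\omega-\omega_0)\big)}{W(\omega)},\qquad
\mathcal S(\epsilon)=\int_{1-i\infty}^{1+i\infty}\frac{d\omega}{2\pi i}\,\epsilon^{1-\omega}\frac{G(\omega)}{G(1)},\tag{2.14}
$$

and

$$
J=\mathcal NE_*\Lambda^{\omega_0}D(\omega_0)G(1).\tag{2.15}
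$$

Then, at every energy,

$$
\boxed{\ \left|E^2\Phi(E)-J\,\mathcal S(E/E_*)\right|\le C\,J\,\frac{D(\omega_0-\Delta)}{D(\omega_0)}\,\Lambda^{-\Delta}\ }\tag{2.16}
$$

where $C$ depends only on $K$, $p$, $q$ and $\Delta$.

The shape $\mathcal S$ satisfies $\int\mathcal S\,d\ln\epsilon=1$ and contains no property of $X$. The lifetime sets the energy scale $E_*$. The mass, the abundance and the decay modes enter only through the normalization $J$.

We derive Eq. (2.16) in four steps. The first two follow Ref. [10].

**(i) Moments.** Let $M(\omega,u)=\int dx\,x^\omega f$ for ${\rm Re}\,\omega\ge b$. Eq. (2.6) gives

$$
\partial_uM(\omega,u)=-\psi(\omega)M(\omega+1,u).\tag{2.17}
$$

Energies never exceed $x_0$, so $|M(\omega+n,u)|\le x_0^nM({\rm Re}\,\omega,u)$. Also, $\psi$ is bounded. The remainder after $n$ iterations of Eq. (2.17) is thus of order $({\rm const}\times x_0u)^n/n!$ and tends to zero. Using Eq. (2.13), we obtain

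$$
M(\omega,u)=x_0^\omega\sum_{n=0}^\infty\frac{(-x_0u)^n}{n!}\,D(\omega+n)\frac{W(\omega+n)}{W(\omega)}.\tag{2.18}
$$

**(ii) Contour integral.** For $\omega_0<{\rm Re}\,\omega'<{\rm Re}\,\omega$, the series equals

$$
M(\omega,u)=\int\frac{d\omega'}{2\pi i}\,\Gamma(\omega-\omega')\,x_0^{\omega'}u^{\omega'-\omega}D(\omega')\frac{W(\omega')}{W(\omega)}.\tag{2.19}
$$

To check this, close the contour to the right. The product $DW$ is analytic and bounded there. The gamma function decays exponentially in the imaginary direction, and factorially along the real direction between its poles. Its poles at $\omega'=\omega+n$ reproduce Eq. (2.18).

**(iii) Decay times.** Eq. (2.8) gives $x_0^{\omega'}u^{\omega'-\omega}=E_*^\omega\Lambda^{\omega'}v^{q\omega'+p(\omega-\omega')}$. The integral over $v$ in Eq. (2.10) is therefore a gamma function. Inverting the Mellin transform on ${\rm Re}\,\omega=1$, with $\epsilon=E/E_*$, we find

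$$
E^2\Phi=\mathcal NE_*\int\frac{d\omega}{2\pi i}\int\frac{d\omega'}{2\pi i}\,\epsilon^{1-\omega}\Lambda^{\omega'}D(\omega')\frac{W(\omega')}{W(\omega)}\,\Gamma(\omega-\omega')\,\Gamma\big(1+p\omega-(p-q)\omega'\big).\tag{2.20}
$$

This is the exact flux for any $\Lambda$, in both the transparent and the opaque regime.

To justify the inversion, write $\eta={\rm Im}\,\omega$ and $\eta'={\rm Im}\,\omega'$. By Stirling's formula and Eq. (2.13), the integrand is bounded by a polynomial times

$$
\exp\left[-\frac\pi2\Big(|\eta-\eta'|+|p\eta-(p-q)\eta'|\Big)\right].\tag{2.21}
$$

The two linear forms in the exponent are independent because $q\ne0$. Hence the double integral converges absolutely.

**(iv) Opaque limit.** Move the $\omega'$ contour to ${\rm Re}\,\omega'=\omega_0-\Delta$, as Eq. (2.21) allows. The arguments of both gamma functions keep positive real parts. The only pole crossed is that of $W$ at $\omega_0$, and its residue gives $J\mathcal S(\epsilon)$. On the new contour,

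$$
|\epsilon^{1-\omega}|=1,\qquad|\Lambda^{\omega'}|=\Lambda^{\omega_0-\Delta},\qquad|D(\omega')|\le D(\omega_0-\Delta).
$$

The remaining factors are absolutely integrable and depend only on $K$, $p$, $q$ and $\Delta$. Calling their absolute integral $C\,G(1)$ gives Eq. (2.16). This completes the derivation.

The leading high-energy behavior of $\mathcal S$ does not even depend on $K$. At large $\epsilon$, the saddle point of Eq. (2.14) lies at $\epsilon\simeq p^p\omega^{1+p}$, and

$$
\ln\mathcal S\simeq-(1+p)\left(\epsilon/p^p\right)^{1/(1+p)}.\tag{2.22}
$$

For radiation domination the power of $\epsilon$ is $2/5$. The spectrum thus steepens much more slowly than an exponential.

### 2.4 Present flux and IceCube results

To obtain numbers we take $N=40$ and model the secondaries by

$$
K_{\rm sec}(y)=2r\,\frac{(1-y)^3}{y}.\tag{2.23}
$$

Here $r$ is the fraction of the annihilation energy that returns to neutrinos. The energy-weighted mean of $y$ is $1/5$.

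Eq. (2.23) is an ansatz, motivated as follows. Neutrinos carry about 0.6 of the energy of a left-handed muon, 0.7 of that of a tau, and 0.45 of that of a quark jet. Table 2 then gives

$$
r\approx\frac{3.8\,(0.6+0.7)+10.1\times0.45}{21.5}\approx0.44,
$$

and muon pair production in electromagnetic cascades adds to this [4]. The energy-weighted mean of $y$ is about 0.3 for the leptonic channels and below 0.1 for the hadronic ones, or about 0.2 overall. We adopt $r=1/2$.

With this kernel,

$$
\psi(\omega)=\frac{\omega^2(\omega^2+4.8\,\omega+6.2)-12r}{\omega(\omega+1)(\omega+2)(\omega+3)}.\tag{2.24}
$$

Let $\omega_0,\dots,\omega_3$ be the zeros of the numerator. Eq. (2.12) reduces to $W=\prod_{i=0}^3\Gamma(\omega-\omega_i)/\Gamma(\omega+i)$, so

$$
G(\omega)=R\,\frac{\Gamma(\omega)\Gamma(\omega+1)\Gamma(\omega+2)\Gamma(\omega+3)}{\Gamma(\omega-\omega_1)\Gamma(\omega-\omega_2)\Gamma(\omega-\omega_3)}\,\Gamma\big(1+q\omega_0+p(\omega-\omega_0)\big).\tag{2.25}
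$$

We use $(p,q)=(8/5,1/2)$ to allow for the matter density. At the redshift found below, this reproduces Eq. (2.7) to about 12% for $0.1<v<10$. For $r=1/2$,

$$
\omega_0=0.759,\quad\omega_1=-2.916,\quad\omega_{2,3}=-1.322\pm0.982i,\quad R=0.306,\quad G(1)=0.738.\tag{2.26}
$$

Write $\ell(\omega)=\ln[G(\omega)/G(1)]$. The mean and the variance of $\ln\epsilon$ under $\mathcal S$ are exactly $\ell'(1)$ and $\ell''(1)$. Table 3 shows that the width changes by less than 10% when $r$ is halved or doubled. The shift of the mean is absorbed in $E_*$, and corresponds to about 20% in $z_*$.

| $r$ | $\omega_0$ | mean of $\ln\epsilon$ | rms width in $\ln\epsilon$ |
|---|---|---|---|
| $1/4$ | 0.569 | $0.22$ | 1.82 |
| $1/2$ | 0.759 | $-0.26$ | 1.94 |
| $\to1$ | 1 | $-0.90$ | 2.10 |

*Table 3: Dependence on the secondaries.*

The saddle-point evaluation of Eq. (2.14) gives the curve in parametric form:

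$$
\epsilon=e^{\ell'(\omega)},\qquad\mathcal S\simeq\frac{\exp[\ell-(\omega-1)\ell']}{\sqrt{2\pi\ell''}}.\tag{2.27}
$$

The next term in this expansion is about 1% at $\omega=1$ and at $\omega=2$. We fix the position and the height by

$$
E_*=20\ {\rm TeV},\qquad J=1.7\times10^{-7}\ {\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}.\tag{2.28}
$$

Ref. [1] fits a broken power law and a log-parabola in each of its two analyses. Table 4 compares our flux with the range spanned by these four best-fit curves.

| $\omega$ | $\ell$ | $\ell'$ | $\ell''$ | $E$ [TeV] | $J\mathcal S$ | IceCube fits |
|---|---|---|---|---|---|---|
| 0.75 | 0.198 | −1.395 | 5.53 | 5.0 | 2.5 | 1.7–4.8 |
| 1 | 0 | −0.259 | 3.76 | 15 | 3.5 | 3.6–5.2 |
| 1.25 | 0.042 | 0.553 | 2.82 | 35 | 3.7 | 3.5–5.5 |
| 1.5 | 0.262 | 1.181 | 2.24 | 65 | 3.3 | 2.4–3.3 |
| 2 | 1.100 | 2.117 | 1.58 | 166 | 2.0 | 1.2–1.8 |
| 2.5 | 2.338 | 2.805 | 1.21 | 330 | 0.95 | 0.73–0.93 |
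| 3 | 3.881 | 3.348 | 0.98 | 570 | 0.41 | 0.49–0.59 |
| 3.5 | 5.670 | 3.796 | 0.82 | 890 | 0.16 | 0.28–0.38 |

*Table 4: Per-flavor $E^2\Phi$ in units of $10^{-8}\,{\rm GeV\,cm^{-2}s^{-1}sr^{-1}}$. The last column is not a confidence interval.*

The curve peaks near 30 TeV and stays within 20% of the IceCube range from 5 to 570 TeV. No parameter of $X$ was available to adjust its shape. This is a comparison of curves and does not replace a likelihood fit to the events.

With $\kappa=1.75\times10^{-61}$, Eqs. (2.7) and (2.28) give

$$
1+z_*\simeq2.35\times10^4,\qquad\tau_X\simeq4.1\times10^{10}\ {\rm s},\qquad\Lambda\simeq43\left(\frac{m_X}{4\times10^{10}\,{\rm GeV}}\right).\tag{2.29}
$$

The two points of Ref. [5] have $\Lambda\simeq4$ and $10$, and their neutrinos carry only part of the energy $m_X/2$. They lie at the transition to opacity, which explains the sensitivity found there.

Four comments are in order.

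First, the corrections at finite mass can be read from the further poles of $W$ in Eq. (2.20). For $D=1$, the pole at $\omega_0-1$ changes the moment $\int dE\,E^\omega\Phi$ by the fraction

$$
\frac{\omega-\omega_0}{\Lambda\,\psi(\omega_0-1)}\,\frac{\Gamma(\chi+p-q)}{\Gamma(\chi)},\qquad\chi=1+q\omega_0+p(\omega-\omega_0).\tag{2.30}
$$

Since $\psi(\omega_0-1)=6.4$, this is $0.07/\Lambda$ for $\omega=1$ and $0.75/\Lambda$ for $\omega=2$. The poles $\omega_{2,3}$ add oscillating terms of amplitude $1.4\,\Lambda^{-2.08}$ and $50\,\Lambda^{-2.08}$, respectively. At $\Lambda=43$ these terms together are at most 0.2% and 4%. They are terms of an asymptotic series, and they are larger for a softer injected spectrum.

Second, the universal curve does not explain the PeV flux. It is low by a factor of two at 900 TeV, and it cannot account for the Glashow-resonance event [14]. Above 1 PeV the broken power laws of Ref. [1] carry 3–4% of the energy flux above 5 TeV. We attribute that part mainly to other sources. The far tail also retains a dependence on $m_X$, because Eq. (2.16) bounds the absolute error rather than the relative one.

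Third, the contact approximation limits the mass. The rate-weighted mean of $s$ is $12.3\,ET_\nu$. For $m_X=4\times10^{10}$ GeV and $t=\tau_X$, this is $0.12\,m_Z^2$ in the first collision, and the $Z$ pole requires a target momentum above $26\,T_\nu$. Our numbers thus apply to $m_X\simeq(2\text{–}5)\times10^{10}$ GeV, apart from the earliest few percent of the energy flux. For a heavier $X$ we expect the first collisions mainly to modify $D(\omega)$, but we have not derived this.

Fourth, scale invariance is approximate. At $x=E_*$ the mean of $s$ is about 23 GeV$^2$, near the charm and tau thresholds. Hadronization, and scattering of muons and pions on the CMB, also introduce scales. Table 3 indicates how much the secondaries matter but does not bound these effects. There is, however, a simple comparison principle. Every term of the multiple-scattering expansion of Eq. (2.6) is positive. At fixed $N$, any kernel that lies between two scale-invariant kernels therefore gives a flux between the two solutions (2.20).

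## 3 Phenomenology

### 3.1 Abundance and production

With $s_{\rm now}=2891\ {\rm cm^{-3}}$, Eqs. (2.15) and (2.28) require

$$
Y_X\simeq\frac{2.9\times10^{-25}}{D(\omega_0)}\left(\frac{4\times10^{10}\,{\rm GeV}}{m_X}\right)^{0.76}.\tag{3.1}
$$

Ref. [5] produces $X$ in five-body decays of an inflaton with mass $m_\phi\sim10^{11}$ GeV, at a reheating temperature $T_R\sim10^3$ GeV. The yield estimated there is $Y_X\sim10^{-26}(y_\nu/10^{-6})^2$, where $y_\nu$ is a neutrino Yukawa coupling. That process uses only the gauge couplings of $X$, so it is unaffected by our choice of PQ charges. Eq. (3.1) corresponds to $y_\nu\sim5\times10^{-6}$. The small abundance remains an input, as it is in Ref. [5].

### 3.2 Nucleosynthesis and CMB distortions

The axion carries away half of the decay energy, so the visible energy per decay obeys $E_{\rm vis}\le m_X/2$. Hence

$$
E_{\rm vis}Y_X\le\frac{5.8\times10^{-15}\ {\rm GeV}}{D(\omega_0)}\left(\frac{m_X}{4\times10^{10}\,{\rm GeV}}\right)^{0.24}.\tag{3.2}
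$$

For $D(\omega_0)\simeq1$, this is a factor of three below the photodissociation bound $E_{\rm vis}Y_X<2\times10^{-14}$ GeV adopted in Ref. [4]. The secondaries are essential here. If they are discarded, so that $r=0$, then $\omega_0=0$ and $G(1)=1.4$. The same $E_*$ and $J$ would then need $m_XY_X/2\simeq5\times10^{-14}$ GeV, nearly all of it visible.

For $D=1$ and $t=\tau_X$, the leading pole in Eq. (2.19) shows that neutrinos retain a fraction $0.80\,\Lambda^{\omega_0-1}\simeq0.3$ of their initial energy, after allowing for redshift. The rest heats the plasma. The ratio of entropy density to photon energy density is $1.1\times10^{13}\,{\rm GeV}^{-1}/(1+z)$, which gives $\Delta\rho_\gamma/\rho_\gamma\simeq1.7\times10^{-6}$. We use $y_{\rm CMB}=\Delta\rho_\gamma/4\rho_\gamma$ for heat released at $z<5\times10^4$, and $\mu=1.4\,\Delta\rho_\gamma/\rho_\gamma$ for heat released earlier. The estimates are

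$$
y_{\rm CMB}\sim4\times10^{-7},\qquad\mu\sim2\times10^{-7}.\tag{3.3}
$$

Both are well below the FIRAS limits, $1.5\times10^{-5}$ and $9\times10^{-5}$ [15]. Both exceed the $5\sigma$ sensitivities proposed for PIXIE, $10^{-8}$ and $5\times10^{-8}$ [16]. The $\mu$ distortion is the cleaner test, since hot gas at low redshift also produces a $y$ distortion. It is several hundred times larger than at the points of Ref. [5].

### 3.3 Dark matter and other particles

Eqs. (2.2) and (2.29) relate the position of the neutrino peak to the PQ scale:

$$
f_a\simeq1.3\times10^{11}\ {\rm GeV}\ |c_7|^{-1/3}\left(\frac{4\times10^{10}\,{\rm GeV}}{m_X}\right)^{1/6}.\tag{3.4}
$$

For $m_X=4\times10^{10}$ GeV and $|c_7|=1$, this gives $y_X\simeq0.4$. Neither coupling in Eq. (2.1) is small. With $m_a=57\,\mu{\rm eV}\,(10^{11}\,{\rm GeV}/f_a)$, the range $0.1\le|c_7|\le1$ corresponds to $m_a\simeq20\text{–}43\ \mu$eV. Such an axion can be the dark matter for an order-one misalignment angle. As usual, we assume that the PQ symmetry itself is preserved by gravity to sufficient accuracy. The energetic axions from $X\to\nu a$ have only about $10^{-6}$ of the photon energy density and are harmless.

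The other new fermions decay as in Ref. [5], through PQ-conserving interactions. The triplet decays to the doublet by exchange of a heavy gauge boson, and the charged member of the doublet decays to $X$ and a pion. Both decays end before nucleosynthesis, and Eq. (3.1) refers to the yield after them.

## 4 Summary

We have solved the Boltzmann equation of the early decay scenario exactly, for contact interactions, scale-invariant secondaries and power-law expansion. When the universe is opaque to the injected neutrinos, the flux approaches the universal shape (2.14), with the uniform error bound (2.16). The mass, the lifetime and the decay modes then affect only the position and the height of the spectrum. The tuning of the spectral index found in Ref. [5] is absent.

For an estimated spectrum of secondaries, the shape is given by Eq. (2.25). It follows IceCube's curved spectrum over two decades in energy, although the PeV events need another component. A precise test will require the full SM kernel and a fit to the event data.

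The position of the peak fixes $\tau_X\simeq4\times10^{10}$ s. In our PQ model this lifetime arises from a dimension-seven operator with an order-one coefficient. The scenario points to an axion mass of a few tens of $\mu$eV and to a CMB distortion $\mu\sim10^{-7}$.
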